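\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
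\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Dirac operator with singular interactions on networks]{Self-adjointness of the 2D Dirac operator with Lorentz-scalar interactions supported on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional Dirac operator whose Lorentz-scalar potential is a real measure of linear growth. The main example is a $\delta$-shell interaction of variable strength $\tau\in(-2,2)$ on a network of Lipschitz curves. We prove a subelliptic estimate in which the constants depend only on the growth constant of the potential. Neither smallness nor a sign condition is assumed.

It follows that a self-adjoint realization exists whatever the vertex set of the network is. If there are at most countably many vertices, one realization is distinguished: it is the limit of regularized operators, however the regularization is carried out near the vertices. The convergence is in the norm resolvent sense for compact networks and for star-graphs. For finite networks without cusps the domain of this realization has Sobolev regularity $H^{1/2}$ off the network. Examples show that the bound $2$ cannot be raised, and that the usual description of the domain by square-integrable jumps fails when the vertices accumulate on a Cantor set.
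\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $\delta$-shell interaction stands in for a potential concentrated in a thin layer around a curve or a surface. For the Dirac operator such models go back to Dittrich, Exner and \v{S}eba \cite{DES}, and their present theory began with the work of Arrizabalaga, Mas and Vega \cite{AMV}. Two questions have driven it. Does the formal expression define a self-adjoint operator? And is that operator really the limit of operators with regular potentials? In the plane both have good answers when the support is a smooth curve \cite{BHOP,CLMT,BHS1,BHS2}.

This paper answers both questions for Lorentz-scalar interactions on networks, that is, on systems of Lipschitz curves which may end, branch and accumulate. Such an interaction is a position-dependent mass concentrated on the network.

At a corner or a junction the transmission conditions alone need not determine a self-adjoint operator. Pizzichillo and Van Den Bosch \cite{PV} showed this for curvilinear polygons with a constant strength, and singled out the extension with domain in $H^{1/2}$. For a constant strength on a closed Lipschitz curve, self-adjointness in $H^{1/2}$ is due to Behrndt, Holzmann, Stelzer-Landauer and Stenzel \cite{BHSS} and to Benhellal, Pankrashkin and Zreik \cite{BPZ}; see \cite{BKMP} for all dimensions. These proofs use an anticommutation argument that needs the strength to have one sign. Frymark and Lotoreichik \cite{FL} allowed junctions and strengths of both signs. They treated star-graphs with straight edges and a constant strength on each edge by separation of variables, and found a unique extension with domain in $H^{1/2}$ whenever $0$ is not an eigenvalue of a spin-orbit operator. To our knowledge, no result is available for junctions of rough edges or for a sign-changing strength on a general Lipschitz curve.

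Approximation of these interactions by regular potentials \cite{Seba,MP,CLMT,BHS1,BHS2} has, as far as we know, been established only for supports of class $C^2$. The related infinite mass limit was recently obtained in some non-smooth domains \cite{BKMP}. Thus even for a star-graph it was not known which extension, if any, is selected by regular potentials.

To describe our results, let
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
write $\sigma\cdot x=x_1\sigma_1+x_2\sigma_2$, and put $\cD:=-i\sigma\cdot\nabla$. For a bounded real function $m$, the operator $\cD_m:=\cD+m\sigma_3$ is self-adjoint in $L^2(\RR^2,\CC^2)$ on the domain $H^1(\RR^2,\CC^2)$. We measure the size of a function or a measure $\mu$ by its \emph{growth constant}
\[
[\mu]:=\sup_{x\in\RR^2,\ 0<r\le1}\frac{|\mu|(B(x,r))}{r}.
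\]
This quantity is critical for the scaling of $\cD$. It is finite for arc length on a finite network and for Coulomb singularities, and mollification does not increase it.

Our central result, Theorem \ref{t-main}, states that if $m$ is real and bounded and $[m]\le K$, then
\begin{equation}\label{e-intro}
\|\psi\|_{H^s}^2+\sup_{x\in\RR^2,\ 0<r\le 1}\frac{1}{r^{1+\alpha}}\int_{B(x,r)}|\psi|^2\le C\big(\|\psi\|^2+\|\cD_m\psi\|^2\big),
\end{equation}
where $s,\alpha,C>0$ depend only on $K$. The point is that $K$ is arbitrary and $m$ may change sign in any way. Perturbative constructions of distinguished extensions \cite{Nen,KW,ADV} need a bound on the coupling constant of a critical potential. Indeed, the electrostatic potential $c/|x|$ with $|c|>1/2$ makes a planar Dirac particle fall to the centre. Estimate \eqref{e-intro} says that a scalar potential never does.

We apply \eqref{e-intro} to the formal expression
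\begin{equation}\label{e-formal}
\cD+V\sigma_3+\tau\sigma_3\delta_\Sigma .
\end{equation}
Here $\Sigma$ is the union of the edges of a network, $\tau\colon\Sigma\to(-2,2)$ is continuous, and $V$ is real and locally bounded off the vertex set $E$. The set $E$ may be any closed set of zero area, and jumps of $\tau$ count as vertices. The only quantitative assumption is that $\mu=V+2\artanh(\tau/2)\delta_\Sigma$ has a finite growth constant. We prove the following.
\begin{itemize}
\item The expression \eqref{e-formal} always has a self-adjoint realization which obeys \eqref{e-intro} and is a limit of operators with bounded scalar potentials (Theorem \ref{t-exist}).
\item If $E$ is countable, or more generally has zero $\alpha$-dimensional Hausdorff measure, this realization is unique. Regularizations of $\mu$ converge to it, no matter how they are chosen near $E$ subject to a growth bound (Theorem \ref{t-unique}). For potentials with compact support the convergence is in the norm resolvent sense.
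\item For a finite network without cusps and bounded $V$, it is the realization of regularity $H^{1/2}$ (Theorem \ref{t-finite}). In particular, on a star-graph with $|\tau_j|<2$ the distinguished extension of \cite{FL} always exists and is the norm resolvent limit of regular potentials (Corollary \ref{c-star}).
\end{itemize}
The restrictions in these statements are needed. By an example in \cite{FL}, the bound $|\tau|<2$ cannot be replaced by $|\tau|<2+\eps$. Our exponent $\alpha$ is exponentially small in $K$, and this is its true order. The exponent $s$ must also tend to zero as $K\to\infty$. Finally, there is a network of segments, with vertices accumulating on a Cantor set, which has no self-adjoint realization with square-integrable jumps.

The proof of \eqref{e-intro} uses neither separation of variables nor the invertibility of a boundary integral operator. The equation $\cD_m\psi=0$ reduces to $2\db f=m\bar f$. Since $m$ is real, the form $\Re(f^2dz)$ is closed, and its primitive $U$ satisfies $\Delta U=2m|\nabla U|$. This primitive is borrowed from the theory of the planar Ising model, where it was introduced by Smirnov \cite{Smi}; for non-zero mass see Park \cite{Park}, who also combines it with the similarity principle of Bers and Vekua \cite{Vek}. We read the equation for $U$ as a linear equation with a large drift, show that $U$ is H\"older continuous, and convert this into higher integrability of $f$. The passage to the limit along an edge adapts a computation of Mas and Pizzichillo \cite{MP} to Lipschitz graphs.

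The method is tied to scalar potentials and to the plane. We do not know whether \eqref{e-intro} has an analogue in three dimensions, nor whether the limit of the regularized operators can fail to be unique when $E$ is large.

\subsection*{Structure of the paper}

Section \ref{s-drift} contains two auxiliary estimates for equations with a drift. Section \ref{s-bounded} proves \eqref{e-intro}. In Section \ref{s-network} we define the operators associated with a network and construct self-adjoint realizations. Section \ref{s-dist} characterizes the distinguished one and gives examples: star-graphs in Subsection \ref{ss-star}, Coulomb singularities in Subsection \ref{ss-coulomb}, and a Cantor set of vertices in Subsection \ref{ss-cantor}. Appendix \ref{app} collects what we need about Cauchy integrals.

\section{Planar equations with a drift}\label{s-drift}

We identify $\RR^2$ with $\CC$, put $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$, and write $B_r=B(0,r)$. If $B$ is a disc, $\lambda B$ is the concentric disc with $\lambda$ times the radius. The Cauchy transform is
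\[
(\cT k)(z):=\frac1\pi\int\frac{k(\zeta)}{z-\zeta}\,d^2\zeta .
\]
If $k$ is bounded with compact support, then $\cT k$ lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$, vanishes at infinity, and satisfies $\db\cT k=k$.

We say that $k$ has \emph{$K$-linear growth} if $\int_{B(x,r)}|k|\le Kr$ for all $x$ and all $r>0$. We always take $K\ge1$. In this section and the next, $c,c_0,c_1,\dots$ are positive absolute constants, and $C$ depends only on $K$. By \cite[Lemma 7.20]{GT}, if $k$ has $K$-linear growth and $B$ is a disc, then
\begin{equation}\label{e-exp}
\frac1{|B|}\int_B e^{c_0I/K}\le c,\qquad\text{where } I(z):=\int_B\frac{|k(\zeta)|}{|z-\zeta|}\,d^2\zeta .
\end{equation}
The next lemma is classical \cite{Vek}. Its first part is the similarity principle.

\begin{lem}\label{l-vekua}
Let $a,a'$ be bounded functions with compact support.
\begin{itemize}
\item[(i)] If $f\in L^2_{\rm loc}(\Omega)$ solves $\db f=af+a'\bar f$ in an open set $\Omega$, then $f\in W^{1,p}_{\rm loc}(\Omega)$ for all $p<\infty$. Moreover, $f=e^{\cT k}\Phi$, where $\Phi$ is holomorphic in $\Omega$ and $|k|\le(|a|+|a'|)\one_\Omega$.
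\item[(ii)] For each $F\in L^{4/3}(\CC)$ the equation $\db f-af-a'\bar f=F$ has exactly one solution $f\in L^4(\CC)$, and the map $F\mapsto f$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
For (i), use elliptic regularity and take $k=a+a'\bar f/f$ on $\{f\neq0\}$ and $k=0$ elsewhere. In (ii) the equation reads $f-\cT(af+a'\bar f)=\cT F$, and $\cT\colon L^{4/3}\to L^4$ is bounded. The left side is the identity plus a compact real-linear operator in $L^4$. It is injective by (i) and Liouville's theorem.
\end{proof}

We now consider real solutions of
\begin{equation}\label{e-drift}
\Delta w=b\cdot\nabla w,
\end{equation}
where $b$ is a bounded vector field and $w\in W^{2,p}_{\rm loc}$ for all $p<\infty$. They obey the maximum principle \cite[Theorem 9.1]{GT}. If $b$ is viewed as the complex function $b_1+ib_2$, then $g=\partial w$ solves $\db g=\frac12\Re(bg)$, so Lemma \ref{l-vekua} applies to $g$. Under a conformal change of variables $z=\phi(\zeta)$, equation \eqref{e-drift} keeps its form and $|b|$ is replaced by $|\phi'|\,|b\circ\phi|$.

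H\"older estimates for \eqref{e-drift} are known for drifts in $L^2$ \cite{Saf}, and for wider critical classes under a sign condition on $\operatorname{div}b$ \cite{NU}. We need them under linear growth alone and give a proof. As in Serrin's planar Harnack inequality \cite{Ser}, it follows curves on which the solution is large.

\begin{lem}\label{l-connect}
Let $R=[0,\ell]\times[0,\pi]$ and $M=\int_R|b|$. Let $w\ge0$ be continuous on $R$ and solve \eqref{e-drift} in its interior. Suppose that $w\ge1$ on two paths $\gamma_0,\gamma_1\subset R$, each joining the bottom of $R$ to the top. Then some path in $R$ joins $\gamma_0$ to $\gamma_1$ and satisfies $w\ge\kappa:=e^{-\ell-2M}/20$ along its length.
\end{lem}

\begin{proof}
We first construct a barrier. The exponential maps $R$ onto the upper half of the annulus $1\le|z|\le e^\ell$, and turns $b$ into a drift $\beta$ with $\int|\beta|/|z|=M$. Extend $\beta$ by $\beta(\bar z)=\overline{\beta(z)}$, and by zero outside the annulus. By Lemma \ref{l-vekua}(ii) there is a unique solution of $\db g=\frac12\Re(\beta g)$ with $g+i/2\in L^4$. Uniqueness gives $g(z)=-\overline{g(\bar z)}$. As $\db g$ is real, $g=\partial h$ for a real function $h$ with $h(0)=0$. This function is odd under reflection in the real axis and solves $\Delta h=\beta\cdot\nabla h$.

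By Lemma \ref{l-vekua}(i) and Liouville's theorem, $g=-\frac i2e^{\cT k}$ with $|k|\le|\beta|/2$. For $|z|\le1/2$ and for $|z|\ge2e^\ell$ we have $|\cT k(z)|\le\frac2\pi\int|k|/|\zeta|\le M$, and hence $e^{-M}\le|\nabla h(z)|\le e^M$. Integration along the circle $|z|=2e^\ell$ and the maximum principle give $|h|\le4e^{\ell+M}$ inside that circle. Since $h$ is harmonic in $B_1$, there is a point $z_0$ with $|z_0|\le1/2$, $\Im z_0>0$ and $|h(z_0)|\ge e^{-M}/4$. Replacing $h$ by $-h$ if necessary, we take $h(z_0)>0$. The component of $\{h>e^{-M}/5\}$ containing $z_0$ lies in the upper half-plane, and by the maximum principle it reaches the circle $|z|=e^\ell$.

Divide $h$ by $4e^{\ell+M}$ and return to $R$. We get a solution $h$ of \eqref{e-drift} with $|h|\le1$ which vanishes on the top and bottom of $R$, and a path $\gamma$ from the left side to the right side on which $h\ge\kappa$.

We may assume $\gamma_0\cap\gamma_1=\varnothing$. The path $\gamma$ meets both $\gamma_0$ and $\gamma_1$. Let $\gamma'$ be a subpath joining them and meeting them only at its ends. Suppose that $w(p)<\kappa$ for some $p\in\gamma'$. The component of $\{h>w\}$ containing $p$ avoids $\gamma_0$, $\gamma_1$, the top and the bottom. By the maximum principle it reaches a vertical side, say the left one. Thus each of $\gamma_0,\gamma_1$ can be reached from the left side without touching the other. The part of $\gamma$ after its last visit to $\gamma_0\cup\gamma_1$ joins one of them, say $\gamma_0$, to the right side without touching $\gamma_1$. So there is a path from left to right which avoids $\gamma_1$. This is impossible, and hence $w\ge\kappa$ on $\gamma'$.
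\end{proof}

\begin{prop}\label{p-holder}
Let $b$ have $K$-linear growth and let $w$ solve \eqref{e-drift} in $B(x,r)$. Then, with $\alpha_0=e^{-c_1K}\le1/2$,
\[
\osc_{B(x,\rho)}w\le C\Big(\frac\rho r\Big)^{\alpha_0}\osc_{B(x,r)}w,\qquad 0<\rho\le r.
\]
\end{prop}

\begin{proof}
The hypothesis is invariant under scaling. It therefore suffices to prove that a solution $w\ge0$ in $B_3$ satisfies
\begin{equation}\label{e-harnack}
\inf_{B_1}w\ge e^{-cK}\sup_{B_1}w .
\end{equation}
Indeed, this gives $\osc_{B_1}w\le(1-e^{-cK})\osc_{B_3}w$ for every solution, which can be iterated.

Let $0<\lambda<\sup_{B_1}w$. By the maximum principle, $w>\lambda$ on a path that crosses the annulus $3/2\le|z|\le2$. Put $z=e^{\xi+i\theta}$, and let $\Gamma_0$ and $\Gamma_1=\Gamma_0+2\pi i$ be two lifts of this path. Let $\theta_0$ be the minimum of $\theta$ on $\Gamma_0$.

If $\theta\le\theta_0+3\pi$ on $\Gamma_0$, both lifts cross the rectangle $[\log\frac32,\log2]\times[\theta_0,\theta_0+5\pi]$ in the $\xi$-direction. Otherwise both contain subpaths that cross $[0,1]\times[\theta_0+2\pi,\theta_0+3\pi]$ in the $\theta$-direction. On either rectangle the lifted drift has $L^1$-norm at most $cK$. After a similarity transformation, Lemma \ref{l-connect} yields a path in the rectangle from $\Gamma_0$ to $\Gamma_1$ on which $w\ge e^{-cK}\lambda$.

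Continue this path along $\Gamma_1$ to the translate by $2\pi i$ of its starting point. Its projection is a closed curve in $1\le|z|\le e$ with winding number one about $0$, and $w\ge e^{-cK}\lambda$ on it. The minimum principle gives the same bound in $B_1$. This proves \eqref{e-harnack}.
\end{proof}

The second estimate recovers the gradient from the oscillation.

\begin{prop}\label{p-grad}
Let $b$ have $K$-linear growth and let $w$ solve \eqref{e-drift} in a neighbourhood of $\overline{B(z,r)}$. Then
\[
|\nabla w(z)|\le\frac Cr\,\exp\Big(\int_{B(z,r)}\frac{|b(\zeta)|}{|z-\zeta|}\,d^2\zeta\Big)\osc_{B(z,r)}w .
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Let $k$ be bounded, with $K$-linear growth and support in $B_{2/\delta}$, where $0<\delta\le1$. We claim that there are $\rho=\rho(K)>0$ and $u_0\in\CC$ with $|u_0|\le c_2K(1+\log\frac1\delta)$ such that, in every direction, some segment $L\subset B_1$ of length $\rho$ satisfies
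\begin{equation}\label{e-segment}
\int_L\big|e^{\cT k-u_0}-1\big|\le\rho/10 .
\end{equation}

By the Hardy--Littlewood maximal inequality there is $a\in B_{1/2}$ with $\int_{B(a,r)}|k|\le cKr^2$ for all $r\le1$. Let $\rho<1/4$, and put $k_1=k\one_{B(a,4\rho)}$, $k_2=k-k_1$ and $u_0=\cT k_2(a)$. Summation over dyadic annuli around $a$ gives the bound on $u_0$, as well as
\[
|\cT k_2-u_0|\le cK\rho\log(1/\rho)\quad\text{in }B(a,2\rho).
\]

Fix a direction. The mass of $|k_1|$ is at most $cK\rho^2$. Apply the one-dimensional maximal inequality to its projection along this direction. We obtain a line in that direction, within distance $\rho$ of $a$, such that for all $r>0$ the strip of half-width $r$ around it has $|k_1|$-mass at most $\eps r$, where $\eps=cK\rho$. Let $L\subset B(a,2\rho)$ be a segment of length $\rho$ on this line.

Put $r_j=6\rho\,2^{-j}$ and $\vartheta_j(z)=r_j^{-1}\int_{B(z,r_j)}|k_1|$. On $L$ we have $|\cT k_1|\le\sum_{j\ge0}\vartheta_j$ and $\vartheta_j\le\eps$, while $\int_L\vartheta_j\le2\eps r_j$. Hence, for every integer $n\ge1$,
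\[
\Big(\frac1\rho\int_L|\cT k_1|^n\Big)^{1/n}\le\eps\sum_{j\ge0}(12\cdot2^{-j})^{1/n}\le c\,\eps n .
\]
Summing the exponential series gives $\int_L(e^{|\cT k_1|}-1)\le c\,\eps\rho$ when $\eps$ is small. So \eqref{e-segment} holds if $\rho$ is small enough in terms of $K$.

\emph{Step 2.} We may take $B(z,r)=B_1$. Write $\partial w=e^{\cT k}\Phi$ in $B_1$, with $|k|\le\frac12|b|\one_{B_1}$. It suffices to prove $|\Phi(0)|\le C\osc_{B_1}w$, and we may assume $\Phi(0)\ne0$.

Put $N=1+c_2K$. Let $z_1$ maximize $(1-|z|)^N|\Phi(z)|$, and set $d=1-|z_1|$. Then $|\Phi|\le2^N|\Phi(z_1)|$ in $B(z_1,d/2)$. By Cauchy's estimate, $|\Phi/\Phi(z_1)-1|\le1/10$ in $B(z_1,\delta)$, where $\delta=d/C$.

Rescale this disc to $B_1$ and apply Step 1 in the direction of the unit complex number $\omega$ for which $e^{u_0}\Phi(z_1)\omega>0$. The increment of $w$ along the resulting segment is $2\Re\int_L\omega\,\partial w$. Therefore
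\[
\osc_{B_1}w\ge\rho\delta\,|e^{u_0}\Phi(z_1)|\ge C^{-1}d^N|\Phi(z_1)|\ge C^{-1}|\Phi(0)|.\qedhere
\]
\end{proof}

\section{Uniform estimates for bounded scalar potentials}\label{s-bounded}

This section proves the following theorem. Unlabelled norms and inner products are those of $L^2$ on the plane.

\begin{theo}\label{t-main}
Let $K\ge1$ and $\alpha=\alpha(K):=e^{-c_3K}$, where $c_3$ is a suitable absolute constant. There are $s>0$ and $C$, depending only on $K$, with the following property. If $m$ is real and bounded with $[m]\le K$, then every $\psi\in H^1(\RR^2,\CC^2)$ satisfies
\begin{align}
\|\psi\|_{H^s}&\le C\big(\|\psi\|+\|\cD_m\psi\|\big),\label{e-sub}\\
\int_{B(x,r)}|\psi|^2&\le Cr^{1+\alpha}\big(\|\psi\|^2+\|\cD_m\psi\|^2\big),\qquad x\in\RR^2,\ 0<r\le1.\label{e-decay}
\end{align}
\end{theo}

We first pass to a scalar equation. For a complex function $f$ put
\[
Jf:=\begin{pmatrix}f\\-i\bar f\end{pmatrix},\qquad Pf:=\db f-q\bar f,\qquad q:=m/2 .
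\]
Each spinor is uniquely of the form $\psi=Jf_1+iJf_2$, and a direct computation gives $\cD_mJf=iJ(2i\,\overline{Pf})$. Consequently
\begin{equation}\label{e-majorana}
|\psi|^2=2\big(|f_1|^2+|f_2|^2\big),\qquad|\cD_m\psi|^2=8\big(|Pf_1|^2+|Pf_2|^2\big).
\end{equation}
So it is enough to prove \eqref{e-sub} and \eqref{e-decay} for the real-linear operator $P$. In the next two subsections $q$ is real and bounded, with compact support and $K$-linear growth.

\subsection{The homogeneous equation}

\begin{prop}\label{p-hom}
There are $\alpha\in(0,1/4]$ of the form $e^{-c_3K}$ and $\gamma=\gamma(K)\in(0,1)$ such that the following holds. Let $f\in L^2(B)$ solve $Pf=0$ in $B=B(x,r)$, and put $p=2+\alpha$. Then
\begin{align}
\int_{B(x,\rho)}|f|^2&\le C\Big(\frac\rho r\Big)^{1+2\alpha}\int_B|f|^2,&&0<\rho\le r,\label{e-hom1}\\
\Big(\frac1{|B|}\int_{\frac12B}|f|^p\Big)^{1/p}&\le C_\eps\Big(\frac1{|B|}\int_B|f|^\eps\Big)^{1/\eps},&&0<\eps\le2,\label{e-hom2}\\
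\|f(\cdot+\xi)-f\|_{L^2(\frac14B)}&\le C\Big(\frac{|\xi|}r\Big)^\gamma\|f\|_{L^2(B)},&&|\xi|\le r/4,\label{e-hom3}
\end{align}
where $C_\eps$ depends only on $K$ and $\eps$.
\end{prop}

\begin{proof}
By scaling take $B=B_1$. The function $\db(f^2)=2q|f|^2$ is real, so $f^2=\partial U$ for a real function $U$. We have
\[
|\nabla U|=2|f|^2,\qquad\Delta U=4q|\nabla U| .
\]
Thus $U$ solves \eqref{e-drift} with $b=4q\nabla U/|\nabla U|$, taken to be zero where $\nabla U=0$. This drift has $4K$-linear growth. Choose $c_3$ so that $2\alpha$ does not exceed the corresponding exponent in Proposition \ref{p-holder}.

Put $\omega(\rho)=\osc_{B_\rho}U$. By the maximum principle, $\omega(3/4)\le\int_{\partial B_\rho}|\nabla U|$ for $3/4<\rho<1$. Hence
\begin{equation}\label{e-osc}
\omega(3/4)\le8\int_{B_1}|f|^2 .
\end{equation}
For $z\in B_{1/2}$ and $0<\rho\le1/8$, Propositions \ref{p-holder} and \ref{p-grad} give
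\[
|f(z)|^2\le C\rho^{2\alpha-1}e^{I_\rho(z)}\omega(3/4),\qquad I_\rho(z):=\int_{B(z,\rho)}\frac{|b(\zeta)|}{|z-\zeta|}\,d^2\zeta .
\]
By Fubini's theorem, $\int_{B_{1/2}}I_\rho\le2\pi\rho\int_{B_1}|b|\le C\rho$. So $I_\rho\le1$ outside a set of measure $C\rho$, and
\[
\big|\{z\in B_{1/2}\colon|f(z)|^2>C\rho^{2\alpha-1}\omega(3/4)\}\big|\le C\rho,\qquad0<\rho\le1/8 .
\]
Since $p/2<1/(1-2\alpha)$, this implies
\begin{equation}\label{e-Lp}
\|f\|^2_{L^p(B_{1/2})}\le C\omega(3/4).
\end{equation}

The rescaled form of \eqref{e-Lp} gives $\int_{B_\rho}|f|^2\le C\rho\,\omega(3\rho/2)$ for $\rho\le1/2$. With Proposition \ref{p-holder} and \eqref{e-osc} we get \eqref{e-hom1}.

Together, \eqref{e-osc} and \eqref{e-Lp} give \eqref{e-hom2} with $\eps=2$, on every disc in which $Pf=0$. If a reverse H\"older inequality of this kind holds on all subdiscs, the exponent on its right side can be lowered to any positive number \cite[Theorem 2]{IN}. This proves \eqref{e-hom2}.

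For \eqref{e-hom3}, let $\|f\|_{L^2(B_1)}=1$. We may assume that $|\xi|$ is small. Write $f=e^u\Phi$, where $u=\cT k$ and $|k|\le|q|\one_{B_1}$. Then $|u|\le I$, with $I$ defined by \eqref{e-exp} for $k$ and $B_1$. The function $\log|\Phi|\le\log|f|+I$ is subharmonic, so $|\Phi|\le C$ in $B_{3/4}$ and $|\Phi'|\le C$ in $B_{1/2}$. Integrating the Cauchy kernel gives
\[
\|u(\cdot+\xi)-u\|_{L^1(B_1)}\le C|\xi|\log(1/|\xi|).
\]
By this and \eqref{e-exp}, the set
\[
Z=\big\{z\in B_{1/4}\colon e^{I(z)}>|\xi|^{-1/4}\ \text{ or }\ |u(z+\xi)-u(z)|>|\xi|^{1/2}\big\}
\]
has measure at most $C|\xi|^{1/C}$. On $B_{1/4}\setminus Z$ we have $|f(z+\xi)-f(z)|\le C|\xi|^{1/4}$. On $Z$ we use H\"older's inequality and the bound $\|f\|_{L^p(B_{1/2})}\le C$.
\end{proof}

\subsection{The inhomogeneous equation}

Let $P^{-1}\colon L^{4/3}\to L^4$ be the inverse given by Lemma \ref{l-vekua}(ii). Its norm is not controlled by $K$, but its local $L^2$-norm is.

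\begin{prop}\label{p-inhom}
If $B$ is a disc of radius $r$ and $F\in L^2$ is supported in $B$, then $\|P^{-1}F\|_{L^2(B)}\le Cr\|F\|$.
\end{prop}

\begin{proof}
\emph{Step 1: the Green function.} For $w\in\CC$ and $\lambda\in\{1,i\}$ put
\[
G_0(z)=\frac{\lambda}{\pi(z-w)},\qquad G=G_{w,\lambda}:=G_0+P^{-1}(q\,\overline{G_0}).
\]
Then $PG=0$ off $w$. By Lemma \ref{l-vekua}(i), $e^{-u}G$ is holomorphic off $w$ for some $u=\cT k$ with $|k|\le|q|$. The function $u$ is bounded and locally H\"older continuous of every order less than one. So the holomorphic function $e^{-u}G-e^{-u(w)}G_0$ belongs to $L^4(\CC)$, and it must vanish. Thus
\begin{equation}\label{e-green}
G_{w,\lambda}(z)=\frac{\lambda\,e^{u(z)-u(w)}}{\pi(z-w)} .
\end{equation}

Let $F\in L^2$ have compact support not containing $w$, and let $v=P^{-1}F$. Then $v$ is continuous near $w$, and $v(z)=O(1/|z|)$ at infinity. Off $w$ we have $\db(vG)=FG+2q\Re(v\overline G)$. Apply Stokes' theorem between a small and a large circle around $w$ and take imaginary parts. As $q$ is real, we obtain
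\begin{equation}\label{e-repr}
\Im\big(\lambda v(w)\big)=-\Im\int FG_{w,\lambda}.
\end{equation}

\emph{Step 2: separated squares.} Let $Q,Q'$ be squares of side $\ell$ whose distance lies between $10\ell$ and $30\ell$. We claim that
\begin{equation}\label{e-squares}
\|\one_QP^{-1}\one_{Q'}\|_{L^2\to L^2}\le C\ell .
\end{equation}
Let $D,D'$ be the discs of radius $2\ell$ concentric with $Q,Q'$. Let $I$ be defined by \eqref{e-exp} for $q$ and the disc $100D$, and put $\eps=\min\{1,c_0/K\}$. For $w\in D$ and $z\in D'$, the part of $k$ outside $100D$ contributes at most $cK$ to $|u(z)-u(w)|$. So \eqref{e-green} gives
\[
|G_{w,\lambda}(z)|\le C\ell^{-1}e^{I(z)+I(w)} .
\]
Since $PG_{w,\lambda}=0$ in $D'$, it follows from \eqref{e-hom2} and \eqref{e-exp} that $\|G_{w,\lambda}\|_{L^2(Q')}\le Ce^{I(w)}$.

Now let $F$ be supported in $Q'$ and $v=P^{-1}F$. By \eqref{e-repr}, $|v(w)|\le Ce^{I(w)}\|F\|$ in $D$. Since $Pv=0$ in $D$, a second use of \eqref{e-hom2} and \eqref{e-exp} gives $\|v\|_{L^2(Q)}\le C\ell\|F\|$. This is \eqref{e-squares}.

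\emph{Step 3: summation.} For $\ell\in2^{\mathbb Z}$ let $S_\ell=\sum\one_QP^{-1}\one_{Q'}$, where the sum is over pairs of dyadic squares of side $\ell$ at distance less than $10\ell$. The difference $S_{2\ell}-S_\ell$ is a sum over pairs as in Step 2, in which each square occurs a bounded number of times. Hence $\|S_{2\ell}-S_\ell\|\le C\ell$. By H\"older's inequality, $\|S_\ell\|\le c\,\ell\,\|P^{-1}\|_{L^{4/3}\to L^4}$, which tends to zero with $\ell$. Summing the differences gives $\|S_\ell\|\le C\ell$. Finally, $\one_BP^{-1}\one_B=\one_BS_\ell\one_B$ if $r\le\ell<2r$.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

Let $f\in H^1(\RR^2)$, $F=Pf$ and $B=B(x,r)$ with $r\le1$. The function $q\one_{B(x,1)}$ has $K$-linear growth. Using Proposition \ref{p-inhom} for this function, we can write
\[
f=f_0+v\ \text{ in }B,\qquad Pf_0=0\ \text{ in }B,\qquad\|v\|_{L^2(B)}\le Cr\|F\|_{L^2(B)} .
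\]
Put $\phi(\rho)=\int_{B(x,\rho)}|f|^2$. By \eqref{e-hom1},
\[
\phi(\rho)\le C(\rho/r)^{1+2\alpha}\phi(r)+Cr^{2}\|F\|^2,\qquad0<\rho\le r\le1 .
\]
Since $r^2\le r^{1+\alpha}$, the usual iteration \cite[Chapter III, Lemma 2.1]{Gia} gives $\phi(\rho)\le C\rho^{1+\alpha}(\phi(1)+\|F\|^2)$. This proves \eqref{e-decay}.

Next let $|\xi|\le1/16$ and take $r=|\xi|^{1/2}$. By \eqref{e-hom3},
\[
\|f(\cdot+\xi)-f\|_{L^2(\frac14B)}\le C|\xi|^{\gamma/2}\big(\|f\|_{L^2(B)}+\|F\|_{L^2(B)}\big).
\]
Square this and sum over a family of discs $B$ of bounded overlap such that the discs $\frac14B$ cover the plane. We get $\|f(\cdot+\xi)-f\|\le C|\xi|^{\gamma/2}(\|f\|+\|F\|)$, which implies \eqref{e-sub} with $s=\gamma/4$. \qed

\section{Singular interactions supported on a network}\label{s-network}

Let $E\subset\RR^2$ be a closed set of zero area, the set of \emph{vertices}. Let $\Sigma$ be a relatively closed subset of $\RR^2\setminus E$ which, near each of its points, coincides with a rotated Lipschitz graph. We write $\delta_\Sigma$ for arc length on $\Sigma$ and $\nu$ for a unit normal. Let $\tau\colon\Sigma\to(-2,2)$ be continuous and let $V\in L^\infty_{\rm loc}(\RR^2\setminus E)$ be real. Our standing assumption is
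\begin{equation}\label{e-mu}
[\mu]<\infty,\qquad\text{where}\quad\mu:=V\,dx+t\,\delta_\Sigma,\quad t:=2\artanh(\tau/2).
\end{equation}
The relation between $t$ and $\tau$ is the familiar renormalization of the coupling constant \cite{Seba,MP}.

The fundamental solution of $\cD$ is $\Lambda(x)=\frac i{2\pi}\frac{\sigma\cdot x}{|x|^2}$. Suppose that $\psi\in L^2(\RR^2,\CC^2)$ satisfies
\begin{equation}\label{e-eq}
(\cD+V\sigma_3)\psi=F+g\,\delta_\Sigma\quad\text{in }\RR^2\setminus E,\qquad F\in L^2(\RR^2,\CC^2),\quad g\in L^2_{\rm loc}(\Sigma,\CC^2).
\end{equation}
If $\chi$ is a smooth cutoff near a point of $\Sigma$, then $\chi\psi=\Lambda*(f+\chi g\delta_\Sigma)$ with $f\in L^2$. The first term is locally in $H^1$ and the second is a Cauchy integral. So $\psi$ has one-sided traces $\psi_\pm\in L^2_{\rm loc}(\Sigma,\CC^2)$, where $\nu$ points to the side $+$. By \eqref{e-plemelj} they satisfy $g=-i(\sigma\cdot\nu)(\psi_+-\psi_-)$, and we call $g$ the \emph{jump} of $\psi$. The requirement $g\in L^2_{\rm loc}$ amounts to local $H^{1/2}$-regularity on each side of an edge \cite[Lemmas 4.1 and 4.2]{BHSS}.

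Put $\psi_0=\frac12(\psi_++\psi_-)$. The maximal operator associated with \eqref{e-formal} is
\begin{align*}
\fD_{\max}\psi&:=F,\\
\dom\fD_{\max}&:=\big\{\psi\in L^2(\RR^2,\CC^2)\colon\text{\eqref{e-eq} holds with }g=-\tau\sigma_3\psi_0\big\}.
\end{align*}
The condition on $g$ is the usual transmission condition. The matrix $A:=-i(\sigma\cdot\nu)\sigma_3$ satisfies $A^2=1$, so the condition can also be written as
\begin{equation}\label{e-trans}
\psi_+=e^{tA}\psi_- .
\end{equation}
Nothing is imposed at the vertices. The minimal operator $\fD_{\min}$ is the restriction of $\fD_{\max}$ to functions with compact support in $\RR^2\setminus E$. It is densely defined. If $\chi$ is smooth and $\chi,\nabla\chi$ are bounded, then multiplication by $\chi$ preserves $\dom\fD_{\max}$, and
\begin{equation}\label{e-leibniz}
\fD_{\max}(\chi\psi)=\chi\fD_{\max}\psi-i(\sigma\cdot\nabla\chi)\psi .
\end{equation}

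\begin{lem}\label{l-green}
If $\psi\in\dom\fD_{\min}$ and $\f\in\dom\fD_{\max}$, then $\langle\fD_{\min}\psi,\f\rangle=\langle\psi,\fD_{\max}\f\rangle$.
\end{lem}

\begin{proof}
By \eqref{e-leibniz} we may assume that both functions are supported in a small disc in which $\Sigma$ is empty or a graph. Then $\psi=\Lambda*(f+g\delta_\Sigma)$ and $\f=\Lambda*(f'+g'\delta_\Sigma)$. Since $\Lambda(x)^*=\Lambda(-x)$ and the operator $\cC$ in \eqref{e-plemelj} is self-adjoint,
\[
\langle f,\f\rangle+\langle g,\f_0\rangle_{L^2(\Sigma)}=\langle\psi,f'\rangle+\langle\psi_0,g'\rangle_{L^2(\Sigma)} .
\]
The two terms on $\Sigma$ are equal by the transmission condition, and $V\sigma_3$ is Hermitian.
\end{proof}

\subsection{Regularizations}

Fix a bounded function $\varrho\ge0$ supported in $B_1$ with $\int\varrho=1$, and put $\varrho_\eps=\eps^{-2}\varrho(\cdot/\eps)$. A \emph{regularization of $\mu$ with bound $K$} is a sequence of bounded real functions $m_n$ such that $[m_n]\le K$ and, for some $\eps_n\to0$,
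\[
V_n:=m_n-\varrho_{\eps_n}*(t\delta_\Sigma)\longrightarrow V
\]
almost everywhere and boundedly on each compact subset of $\RR^2\setminus E$.

For example, $m_n=\varrho_{\eps_n}*\mu$ is a regularization with any bound $K\ge[\mu]$. It remains a regularization if it is changed in shrinking neighbourhoods of $E$, in any way that keeps $[m_n]$ bounded.

Call a disc $B$ \emph{good} if $\overline{2B}\cap E=\varnothing$, the set $\Sigma\cap2B$ lies in a rotated Lipschitz graph $\Gamma$, and on this set either $t$ does not change sign or $|t|\le1/(2C_L)$. Here $L$ is the Lipschitz constant of $\Gamma$ and $C_L$ is the constant of Lemma \ref{l-layer}. Since $t$ is continuous, all small discs centred at a given point of $\Sigma$ are good.

\begin{lem}\label{l-limit}
Let $(m_n)$ be a regularization of $\mu$. Suppose that $\psi_n\in H^1(\RR^2,\CC^2)$, and that $\psi_n\to\psi$ and $\cD_{m_n}\psi_n\to F$ in $L^2$. Then $\psi\in\dom\fD_{\max}$ and $\fD_{\max}\psi=F$. On a good disc $B$ of radius $r$, the jump of $\psi$ satisfies
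\begin{equation}\label{e-trace}
\int_{\Sigma\cap\frac12B}|g|^2\le C\Big(r\|F-V\sigma_3\psi\|^2_{L^2(B)}+\frac1r\|\psi\|^2_{L^2(B)}\Big),
\end{equation}
where $C$ depends only on $L$ and $\sup_{\Sigma\cap2B}|t|$.
\end{lem}

\begin{proof}
Off $\Sigma\cup E$ the equation passes to the limit directly. Let $B$ be good. Restrict $t$ to $\Sigma\cap2B$ and extend it by zero to $\Gamma$. Take $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac12B$ and $|\nabla\chi|\le c/r$. For large $n$ the function $\f_n=\chi\psi_n$ satisfies
\begin{equation}\label{e-local}
\cD\f_n+\big(\varrho_{\eps_n}*(t\delta_\Gamma)\big)\sigma_3\f_n=f_n ,
\end{equation}
where $f_n\to f:=\chi(F-V\sigma_3\psi)-i(\sigma\cdot\nabla\chi)\psi$ in $L^2$.

Let $X=L^2(\Gamma\times\RR^2,\delta_\Gamma\otimes\varrho\,dy;\CC^2)$, and define $a_n\in X$ by $a_n(x,y)=t(x)\f_n(x+\eps_ny)$. Convolving \eqref{e-local} with $\Lambda$ gives
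\begin{equation}\label{e-bs}
a_n=t\,\big(b_n-\cB_{\eps_n}\sigma_3a_n\big),\qquad b_n(x,y):=(\Lambda*f_n)(x+\eps_ny),
\end{equation}
with $\cB_\eps$ as in Lemma \ref{l-layer}. By the trace theorem, $\|tb_n\|_X\le Cr^{1/2}\|f_n\|$, and $tb_n$ converges in $X$ to $t\,(\Lambda*f)|_\Gamma$.

If $|t|\le1/(2C_L)$, then \eqref{e-bs} gives $\|a_n\|_X^2\le Cr\|f_n\|^2$. If $t$ has one sign, take the real part of the inner product of \eqref{e-local} with $\sigma_3\f_n$. As $\Re\langle\cD\f_n,\sigma_3\f_n\rangle=0$, we get
\[
\|a_n\|_X^2\le\|t\|_\infty\Big|\int\big(\varrho_{\eps_n}*(t\delta_\Gamma)\big)|\f_n|^2\Big|\le\|t\|_\infty\|f_n\|\,\|\f_n\| .
\]
In both cases a subsequence of $(a_n)$ has a weak limit $a$, and $\|a\|_X^2$ is bounded by the right side of \eqref{e-trace}.

Put $\hat a(x)=\int a(x,y)\varrho(y)\,dy$ and $\f=\chi\psi$. In the limit, \eqref{e-local} becomes $\cD\f=f-\sigma_3\hat a\,\delta_\Gamma$. Thus $\f$ has jump $-\sigma_3\hat a$, which gives \eqref{e-trace}, and its mean trace is $\f_0=(\Lambda*f)|_\Gamma-\cC\sigma_3\hat a$.

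It remains to show that $\hat a=\tau\f_0$. The operators $\cB_\eps$ are self-adjoint and converge strongly, so we may pass to the weak limit in \eqref{e-bs}. By Lemma \ref{l-layer},
\[
a(x,y)=t(x)\Big(\f_0(x)+\frac{A(x)}2\int\sgn\big((y-y')\cdot\nu(x)\big)\,a(x,y')\varrho(y')\,dy'\Big).
\]
Fix $x$. The bracket depends on $y$ only through $\xi=\int_{y'\cdot\nu<y\cdot\nu}\varrho(y')\,dy'$, which is uniformly distributed on $[0,1]$ with respect to $\varrho\,dy$. Denoting the bracket by $p(\xi)$, we have
\[
p(\xi)=\f_0+\frac{tA}2\Big(\int_0^\xi p-\int_\xi^1p\Big).
\]
Hence $p'=tAp$ and $p(0)+p(1)=2\f_0$. In particular $p(1)=e^{tA}p(0)$, and therefore
\[
\hat a=t\int_0^1p=A\big(p(1)-p(0)\big)=\tanh(t/2)\big(p(0)+p(1)\big)=\tau\f_0 .\qedhere
\]
\end{proof}

\subsection{Existence of self-adjoint realizations}

\begin{theo}\label{t-exist}
Assume \eqref{e-mu}, and let $(m_n)$ be a regularization of $\mu$ with bound $K$. Then a subsequence of $(\cD_{m_n})$ converges in the strong resolvent sense to a self-adjoint operator $\fD$. Every such limit has the following properties.
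\begin{itemize}
\item[(i)] $\fD_{\min}\subset\fD\subset\fD_{\max}=\fD_{\min}^*$. In particular, $\fD_{\min}$ has equal deficiency indices.
\item[(ii)] Estimates \eqref{e-sub} and \eqref{e-decay} hold for all $\psi\in\dom\fD$, with $\fD$ in place of $\cD_m$. So does \eqref{e-trace}, with $F=\fD\psi$.
\item[(iii)] If all $m_n$ vanish outside a fixed disc, the convergence holds in the norm resolvent sense, and $(\fD-i)^{-1}-(\cD-i)^{-1}$ is compact.
\end{itemize}
\end{theo}

\begin{proof}
Let $R_n(z)=(\cD_{m_n}-z)^{-1}$ for $z=\pm i$. Suppose that $\chi$ is smooth, with $\chi,\nabla\chi$ bounded, and that $\widetilde m_n$ is a bounded real potential equal to $m_n$ on $\supp\chi$. With $\widetilde R_n$ the corresponding resolvent,
\begin{equation}\label{e-comm}
\chi R_n=\widetilde R_n\big(\chi-i(\sigma\cdot\nabla\chi)R_n\big).
\end{equation}

Fix $F\in L^2$. By \eqref{e-sub}, the sequence $R_n(z)F$ is bounded in $H^s$. Take $\widetilde m_n=m_n$ in \eqref{e-comm}, and let $\chi$ be zero on $B_\rho$ and one off $B_{2\rho}$. This shows that the norm of $R_n(z)F$ outside $B_{2\rho}$ tends to zero as $\rho\to\infty$, uniformly in $n$. So the sequence is relatively compact in $L^2$. By a diagonal argument, $R_n(\pm i)$ converge strongly along a subsequence to operators $R(\pm i)$, and $R(i)^*=R(-i)$.

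Lemma \ref{l-limit} gives $(\fD_{\max}-z)R(z)F=F$. Thus both limits are injective, and so both have dense range. By the Trotter--Kato theorem \cite[Theorem VIII.22]{RS}, they are the resolvents of a self-adjoint operator $\fD\subset\fD_{\max}$.

For $\psi\in\dom\fD$, the functions $\psi_n=R_n(i)(\fD-i)\psi$ satisfy $\psi_n\to\psi$ and $\cD_{m_n}\psi_n\to\fD\psi$. So (ii) follows from Theorem \ref{t-main} and Lemma \ref{l-limit}.

Lemma \ref{l-green} gives $\fD_{\min}\subset\fD^*=\fD$ and $\fD_{\max}\subset\fD_{\min}^*$. Conversely, let $\f\in\dom\fD_{\min}^*$ and let $\chi\in C_0^\infty(\RR^2\setminus E)$ be real. Multiplication by $\chi$ maps $\dom\fD$ into $\dom\fD_{\min}$, so \eqref{e-leibniz} shows that $\chi\f\in\dom\fD^*\subset\dom\fD_{\max}$. As $\chi$ is arbitrary, $\f\in\dom\fD_{\max}$. This proves (i).

We next show that, along the subsequence,
\begin{equation}\label{e-locnorm}
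\big\|\chi\big(R_n(z)-R(z)\big)\big\|\to0\quad\text{for every bounded $\chi$ vanishing at infinity}.
\end{equation}
By \eqref{e-sub} and Rellich's theorem, $\chi R(z)$ is compact. If $F_n\rightharpoonup0$, then $R_n(z)F_n\rightharpoonup0$, because the adjoints converge strongly. As $R_n(z)F_n$ is bounded in $H^s$, it follows that $\chi R_n(z)F_n\to0$. Together with the strong convergence, this gives \eqref{e-locnorm}.

In the situation of (iii), use \eqref{e-comm} with $\widetilde m_n=0$, taking $\chi$ to be zero near the disc and one near infinity. With \eqref{e-locnorm} this gives norm convergence. In the limit we obtain, with $R^0=(\cD-z)^{-1}$,
\[
R-R^0=(1-\chi)R-R^0(1-\chi)-iR^0(\sigma\cdot\nabla\chi)R,
\]
and each term on the right is compact.
\end{proof}

\begin{rem}
A constant mass term $M\sigma_3$ may be added to all the operators without affecting these conclusions. In case (iii), the essential spectrum of $\fD+M\sigma_3$ is then $(-\infty,-|M|]\cup[|M|,\infty)$.
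\hfill$\diamondsuit$
\end{rem}

\section{Characterization of the distinguished self-adjoint extension}\label{s-dist}

When the vertex set is small, the decay \eqref{e-decay} serves as a boundary condition at the vertices. It then determines the limit in Theorem \ref{t-exist}.

\begin{theo}\label{t-unique}
Assume \eqref{e-mu}. Let $K\ge\max\{1,[\mu]\}$ and $\alpha=\alpha(K)$, and suppose that $E$ has zero $\alpha$-dimensional Hausdorff measure. Then the restriction $\fD$ of $\fD_{\max}$ to
\[
\dom\fD:=\Big\{\psi\in\dom\fD_{\max}\colon\sup_{x\in\RR^2,\ 0<r\le1}r^{-1-\alpha}\int_{B(x,r)}|\psi|^2<\infty\Big\}
\]
is self-adjoint, and the following statements hold.
\begin{itemize}
\item[(i)] For every regularization with bound $K$, the whole sequence $\cD_{m_n}$ converges to $\fD$ in the strong resolvent sense. It converges in the norm resolvent sense if all $m_n$ vanish outside a fixed disc.
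\item[(ii)] If $E$ is at most countable, then $\fD$ does not depend on $K$, and {\rm(i)} holds for every regularization.
\item[(iii)] If $E$ is finite, then $\psi\in\dom\fD_{\max}$ belongs to $\dom\fD$ if and only if $\int_{B(a,r)}|\psi|^2=O(r)$ as $r\to0$ for each $a\in E$. This holds, in particular, if $\psi\in L^4$ near $E$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\psi,\f\in\dom\fD_{\max}$, where $\psi$ has compact support. Let $\eta$ be smooth, with $\eta$ and $\nabla\eta$ bounded, and zero near $E\cap\supp\psi$. Then $\eta\psi\in\dom\fD_{\min}$, so Lemma \ref{l-green} and \eqref{e-leibniz} give
\begin{equation}\label{e-cut}
\big|\langle\eta\fD_{\max}\psi,\f\rangle-\langle\eta\psi,\fD_{\max}\f\rangle\big|\le\int|\nabla\eta|\,|\psi|\,|\f| .
\end{equation}

Suppose that $\psi,\f\in\dom\fD$. Given $\delta>0$, cover $E\cap\supp\psi$ by finitely many discs $B_j$ of radii $r_j\le1/2$ with $\sum r_j^\alpha<\delta$. Take $\eta=\prod_j(1-\eta_j)$, where $\eta_j\in C_0^\infty(2B_j)$, $0\le\eta_j\le1$, $\eta_j=1$ on $B_j$ and $|\nabla\eta_j|\le c/r_j$. The right side of \eqref{e-cut} is at most a constant times $\sum r_j^{-1}r_j^{1+\alpha}<\delta$. The area of $\{\eta\ne1\}$ also tends to zero with $\delta$. Hence $\langle\fD\psi,\f\rangle=\langle\psi,\fD\f\rangle$. Cutoffs at infinity remove the assumption on the support of $\psi$, so $\fD$ is symmetric.

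By Theorem \ref{t-exist}, every subsequence of $(\cD_{m_n})$ has a further subsequence converging to a self-adjoint restriction of $\fD$. A self-adjoint operator has no proper symmetric extension, so this limit is $\fD$. This proves self-adjointness and (i).

If $E$ is countable, the hypothesis holds for every $K$. The domains increase with $K$ and all the operators are self-adjoint, so they coincide. This gives (ii).

In (iii) necessity is clear. Conversely, let $\psi$ satisfy the stated bound and let $\f\in\dom\fD$. Use \eqref{e-cut} with discs of radius $r$ around the vertices. The right side is $O(r^{\alpha/2})$, so $\psi\in\dom\fD^*=\dom\fD$.
\end{proof}

We call $\fD$ the \emph{distinguished} extension of $\fD_{\min}$. We now compare it with the $H^{1/2}$-realizations in the literature.

By a \emph{finite network} we mean finitely many arcs $\Gamma_j$, each a rotated Lipschitz graph over a compact interval or a closed half-line, which meet only at their endpoints. The endpoints form $E$, and $\Sigma=\bigcup_j\Gamma_j\setminus E$. The network has \emph{no cusps} if there is $\vartheta>0$ such that $\dist(x,\Gamma_k)\ge\vartheta|x-a|$ for $k\ne j$ and all $x\in\Gamma_j$ close to an endpoint $a$ of $\Gamma_j$.

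\begin{theo}\label{t-finite}
Consider a finite network without cusps. Let $V$ be bounded, let $\sup|\tau|<2$, and suppose that $\tau$ extends continuously to each $\Gamma_j$ separately. Then \eqref{e-mu} holds, and for $\psi\in\dom\fD_{\max}$ the following are equivalent:
\begin{itemize}
\item[(i)] $\psi\in\dom\fD$;
\item[(ii)] the jump of $\psi$ is square-integrable near each vertex;
\item[(iii)] $\psi\in L^4$ near each vertex.
\end{itemize}
They imply that $\psi\in H^{1/2}(\Omega,\CC^2)$ for every bounded Lipschitz domain $\Omega$ disjoint from the arcs.
\end{theo}

\begin{proof}
Condition \eqref{e-mu} is clear, and (iii) implies (i) by Theorem \ref{t-unique}(iii).

Assume (i), and let $a$ be an endpoint of $\Gamma_j$. On $\Gamma_j$ near $a$, either $t$ has one sign or $t$ tends to zero at $a$. Since there are no cusps, there is $\vartheta'>0$ such that the discs $B(x,\vartheta'|x-a|)$ are good for all $x\in\Gamma_j\setminus\{a\}$ close to $a$. The set $\Gamma_j\cap\{r\le|x-a|\le2r\}$ is covered by the halves of a bounded number of such discs. By \eqref{e-trace} and \eqref{e-decay}, the integral of $|g|^2$ over this set is $O(r^\alpha)$. Summation over dyadic $r$ gives (ii).

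Assume (ii). A cutoff $\eta$ at distance $r$ from a vertex $a$ satisfies $\int|\nabla\eta||\psi|\le c\|\psi\|_{L^2(B(a,2r))}\to0$. So \eqref{e-eq} holds in the whole plane. For $\chi\in C_0^\infty(\RR^2)$ we therefore have
\[
\chi\psi=\Lambda*f+\sum_j\Lambda*(\chi g\,\delta_{\Gamma_j}),\qquad f\in L^2 .
\]
The first term is locally in $H^1$, and Lemma \ref{l-half} applies to the others. This gives (iii) and the last assertion.
\end{proof}

Suppose that the faces of the network are Lipschitz near the vertices. Since $H^{1/2}\subset L^4$, the theorem then shows that $\fD$ is the only self-adjoint extension of $\fD_{\min}$ whose domain is locally in $H^{1/2}$ up to the boundary of each face. The theorem also covers an open Lipschitz arc, and a closed Lipschitz curve with a piecewise continuous strength of variable sign.

\subsection{Example: star-graphs}\label{ss-star}

Let $\Sigma$ consist of $N$ rays from the origin with constant strengths $\tau_j$, and let $V=0$. This is the model of \cite{FL}, where the operator with piecewise $H^1$-domain is denoted by $\fD_N$ and the spin-orbit operator by $J_N$.

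\begin{cor}\label{c-star}
If $|\tau_j|<2$ for all $j$, then $0\notin\sigma(J_N)$, and $\fD$ is the unique self-adjoint extension of $\fD_N$ with domain in $H^{1/2}$ on each sector. Moreover, $\cD_{\varrho_\eps*\mu}\to\fD$ in the norm resolvent sense as $\eps\to0$.
\end{cor}

\begin{proof}
Let $\phi$ be an eigenfunction of $J_N$ with eigenvalue $\lambda$, and let $\chi$ be a cutoff near the origin. Then $\chi r^{\lambda-1/2}\phi(\theta)$ belongs to $\dom\fD_{\max}$ if $\lambda\ge0$. For $\lambda=0$ it would belong to $\dom\fD$ by Theorem \ref{t-unique}(iii), yet violate \eqref{e-decay}. So $0\notin\sigma(J_N)$.

The extension in question therefore exists and is unique by \cite[Theorem 4.4]{FL}; it is $\fD_N$ itself if that operator is self-adjoint. Its domain is described in \cite[Theorem 4.2]{FL} and lies in $L^4\cap\dom\fD_{\max}$. So it is a restriction of $\fD$, and the two are equal.

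For a constant Lorentz-scalar strength on a straight line, the mollified operators converge in the norm resolvent sense by \cite[Theorem 2.1]{BHS2}. Choose a smooth partition of unity $\chi_0,\dots,\chi_{N+1}$ as follows. The function $\chi_0$ has compact support, and the others are homogeneous of degree zero near infinity. For small $\eps$, the potential $\varrho_\eps*\mu$ vanishes on $\supp\chi_{N+1}$, and on $\supp\chi_j$, $1\le j\le N$, it equals the mollified potential of the line containing the $j$-th ray. Each $\nabla\chi_j$ vanishes at infinity. By \eqref{e-comm} and \eqref{e-locnorm}, each $\chi_jR_n$ converges in norm, and hence so does $R_n$.
\end{proof}

\begin{rem}\label{r-sharp}
Two computations in \cite{FL} show that our results are sharp. First, for two rays with $\tau_1\tau_2=-4$ there is no self-adjoint extension with domain in $H^{1/2}$ \cite[Proposition 2.12(iii) and Remark 4.5]{FL}. Here both $|\tau_1|$ and $|\tau_2|$ can be arbitrarily close to $2$. So the bound $2$ in Theorem \ref{t-finite} cannot be raised.

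Second, take two opposite rays with strengths $\pm\tau$, $0<\tau<2$, so that $[\mu]=2t$. The eigenvalue equation in \cite[Subsection 2.2]{FL} shows that $J_2$ has an eigenvalue $\lambda\in(0,1/2)$ with $\sin\pi\lambda=1/\cosh t$. The function $\chi r^{\lambda-1/2}\phi(\theta)$ lies in $\dom\fD$, so \eqref{e-decay} forces $\alpha\le2\lambda\le c\,e^{-[\mu]/2}$. Thus the exponential dependence of $\alpha$ on $K$ is optimal, up to the value of $c_3$.
\hfill$\diamondsuit$
\end{rem}

\subsection{Example: Coulomb singularities}\label{ss-coulomb}

Let $\Sigma=\varnothing$ and $E=\{0\}$, and let $V$ be any real function with $|V(x)|\le Z/|x|$. The case $V=Z/|x|$ can be treated by separation of variables; see \cite{CP} for its three-dimensional counterpart. No symmetry is needed here.

\begin{cor}
For every $Z$, the operator $\cD+V\sigma_3$ is self-adjoint on the set of those $\psi\in H^{1/2}(\RR^2,\CC^2)$ for which $(\cD+V\sigma_3)\psi\in L^2$ off the origin. This domain is contained in $H^{1/2+\gamma}$ for some $\gamma=\gamma(Z)>0$. The operator is the strong resolvent limit of the operators with potentials $V\one_{\{|V|\le n\}}$.
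\end{cor}

\begin{proof}
We have $[V]\le2\pi Z$, and the truncations form a regularization. The stated domain is contained in $\dom\fD$ by Theorem \ref{t-unique}(iii). Conversely, let $\psi\in\dom\fD$ and $\gamma=\alpha/4$. By \eqref{e-decay}, $|x|^{-1/2-\gamma}\psi\in L^2$. The dual form of the fractional Hardy inequality then gives $V\psi\in H^{-1/2+\gamma}$. As in the proof of Theorem \ref{t-finite}, the equation holds across the origin. Hence $\psi\in H^{1/2+\gamma}$.
\end{proof}

\subsection{Example: a Cantor set of vertices}\label{ss-cantor}

Theorem \ref{t-finite} does not extend to general networks, even when the edges are straight and $\tau$ takes finitely many values. We construct a zero-energy solution from its primitive $U$.

Fix an integer $N\ge2$. Put $\theta=1/(2N)$, $Q=[-1,1]^2$, and
\[
S_j(z)=\theta z+i\,\frac{2j-1-N}N,\qquad j=1,\dots,N .
\]
The squares $S_jQ$ are disjoint and lie in the interior of $Q$. Let $Q_n$ be the union of the $N^n$ images of $Q$ under $n$-fold compositions of these maps. Then $|Q_n|=4(4N)^{-n}$, and $Q_\infty=\bigcap_nQ_n$ is a Cantor set.

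Divide $Q$ into squares of side $\theta$ and cut each along a diagonal. Let $k$ be the odd function on $[-1,1]$ with $k(x)=Nx$ on $[0,\theta]$ which is affine on $[\theta,1]$ with $k(1)=1$. At the nodes, put $U_1(x,y)=k(x)$ in the rows that meet some $S_jQ$, and $U_1(x,y)=x$ in the other rows. Interpolate affinely on the triangles, and put $U_1=x$ outside $Q$. Then $U_1$ is continuous and $U_1=Nx$ on each $S_jQ$. Also $\partial_1U_1>0$, since every triangle has a horizontal side. Define
\[
U_{n+1}=\tfrac12U_n\circ S_j^{-1}\ \text{ on }S_jQ,\qquad U_{n+1}=U_1\ \text{ elsewhere},\qquad U=\lim_nU_n .
\]
These functions are continuous. On $Q_n\setminus Q_{n+1}$ the function $U$ is piecewise affine, and $|\nabla U|$ is comparable to $N^n$ with constants independent of $n$.

Let $E$ consist of $Q_\infty$ and the vertices of the triangles in all the sets $Q_n\setminus Q_{n+1}$. Let $\Sigma$ be the union of their sides, with $E$ removed. Since $N\theta=1/2$, we have $[\delta_\Sigma]<\infty$. As $\Re\partial U>0$, we can define $f$ as the principal square root of $\partial U$. It is constant on each triangle, and $f\in L^2_{\rm loc}$.

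On an edge, regard $\nu$ as a complex number and write $\sqrt\nu\,f=a+ib$. Since $AJf=J(\bar\nu\bar f)$, condition \eqref{e-trans} for $Jf$ reads
\[
(a_+,b_+)=(e^ta_-,e^{-t}b_-).
\]
The tangential derivative of $U$ equals $-4ab$ and is the same on both sides. So $ab$ is constant along the segment joining the two values of $\partial U$. This segment lies in the right half-plane, so $(a,b)$ varies continuously along it and does not vanish. Thus $(a_\pm,b_\pm)$ lie on the same branch of a hyperbola or on the same half-axis, and the condition holds for a unique real $t$.

By self-similarity $t$ takes finitely many values. We put $\tau=2\tanh(t/2)$ and $V=0$. Then \eqref{e-mu} holds. If $\chi\in C_0^\infty(\RR^2)$ equals one near $Q$, then $\psi:=\chi Jf\in\dom\fD_{\max}$.

\begin{prop}\label{p-cantor}
\begin{itemize}
\item[(i)] For $N=2$, no self-adjoint extension of $\fD_{\min}$ has its domain contained in the class
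\[
H^1_{\rm loc}(\RR^2,\CC^2)+\big\{\Lambda*(g\delta_\Sigma)\colon g\in L^2(\Sigma,\CC^2)\big\}.
\]
\item[(ii)] There is no $s>0$ for which \eqref{e-sub} holds for every $K$ with a constant $C=C(K)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Here $\theta=1/4$. Put $d\omega_n=4^n\one_{Q_n}dx$. Then $\int|\psi|^2d\omega_n$ is bounded in $n$. The edges of each generation contribute a fixed positive amount to the integral of the squared jump of $\psi$. So $\psi$ is not in the stated class.

We claim that $\int|\f|^2d\omega_n\to0$ for every $\f$ in that class. For $\f\in H^1_{\rm loc}\subset L^8_{\rm loc}$ this follows from H\"older's inequality, as $|Q_n|=4\cdot8^{-n}$. Next,
\[
\omega_n(B(x,r))\le cr\,\lambda_n(r),\qquad\lambda_n(r):=\min\{4^nr,(4^nr)^{-1/2}\}.
\]
By Schur's test, the part of $\Lambda(x-y)$ with $r/2<|x-y|\le r$ defines an operator from $L^2(\Sigma)$ to $L^2(\omega_n)$ of norm at most $c\lambda_n(r)^{1/2}$. The sum of these bounds over dyadic $r$ is bounded in $n$. It is therefore enough to prove the claim for $g$ supported away from $Q_\infty$. Then $\Lambda*(g\delta_\Sigma)$ is bounded near $Q_\infty$, and the total mass of $\omega_n$ tends to zero. The claim follows.

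Suppose that $\fD'$ is a self-adjoint extension with domain in the class, and let $\f\in\dom\fD'$. Apply \eqref{e-cut} with a cutoff $\eta$ that is zero near $Q_{n+1}$ and one outside $Q_n$, with $|\nabla\eta|\le c4^n$. The finitely many remaining vertices can be cut out at no cost in the limit, because $\psi$ is bounded near them and $\f\in L^2$. The right side of \eqref{e-cut} is at most $c\|\psi\|_{L^2(\omega_n)}\|\f\|_{L^2(\omega_n)}$, which tends to zero. Hence $\psi\in\dom(\fD')^*=\dom\fD'$, a contradiction.

(ii) Carry out the construction with $U_n$ in place of $U$. This gives finite networks whose growth constants are bounded in $n$. It also gives bounded functions $\psi_n$, which lie in the domains of the distinguished extensions by Theorem \ref{t-unique}(iii) and have bounded graph norms. If \eqref{e-sub} held with a fixed $s$, it would pass to these extensions as in Theorem \ref{t-exist}. The $\psi_n$ would then be bounded in $L^p$ for some $p>2$ independent of $N$. But
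\[
\int_{Q_n}|\psi_n|^p=4\,(N^{p/2-1}/4)^n,
\]
which is unbounded once $N$ is large.
\end{proof}

\appendix

\section{Cauchy integrals on a Lipschitz graph}\label{app}

Let $\Gamma$ be the graph of a function on $\RR$ with Lipschitz constant $L$. Let $g\in L^2(\Gamma,\CC^2)$ and $v=\Lambda*(g\delta_\Gamma)$. The components of $v$ are a Cauchy integral and the conjugate of one. We use the following classical facts.

The maximal function $v^*(x)=\sup_{y\ne0}|v(x_1,x_2+y)|$ satisfies $\|v^*\|_{L^2(\Gamma)}\le C(L)\|g\|_{L^2(\Gamma)}$. The principal value operator $\cC$ with kernel $\Lambda(x-y)$ is bounded and self-adjoint in $L^2(\Gamma,\CC^2)$ \cite{CMM}. At almost every point of $\Gamma$, the function $v$ has the limits
\begin{equation}\label{e-plemelj}
v_\pm=\cC g\pm\tfrac i2(\sigma\cdot\nu)g
\end{equation}
along all rays transversal to the tangent \cite{Pri}. Finally, by \cite{CJS},
\begin{equation}\label{e-square}
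\int_{\RR^2\setminus\Gamma}|\nabla v|^2\dist(x,\Gamma)\,dx\le C(L)\|g\|^2_{L^2(\Gamma)} .
\end{equation}

\begin{lem}\label{l-layer}
On $X=L^2(\Gamma\times\RR^2,\delta_\Gamma\otimes\varrho\,dy;\CC^2)$ define, for $\eps>0$,
\[
(\cB_\eps a)(x,y)=\int\!\!\int_\Gamma\Lambda\big(x-x'+\eps(y-y')\big)\,a(x',y')\,d\delta_\Gamma(x')\,\varrho(y')\,dy' .
\]
These operators are self-adjoint, and their norms are bounded by a constant $C_L$ depending only on $L$. As $\eps\to0$ they converge strongly to
\[
(\cB_0a)(x,y)=(\cC\hat a)(x)+\frac i2\big(\sigma\cdot\nu(x)\big)\int\sgn\big((y-y')\cdot\nu(x)\big)\,a(x,y')\varrho(y')\,dy',
\]
where $\hat a=\int a(\cdot,y)\varrho(y)\,dy$.
\end{lem}

\begin{proof}
Let $\Pi$ be the vertical projection onto $\Gamma$. If $x\in\Gamma$ and $x+\eps\xi\notin\Gamma$, then $|v(x+\eps\xi)|\le v^*(\Pi(x+\eps\xi))$. In the coordinate $x_1$, these majorants are translates of one $L^2$-function. So their norms in $L^2(\Gamma)$ are at most $C_L\|g\|_{L^2(\Gamma)}$, and they converge in $L^2(\Gamma)$ as $\eps\to0$.

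For almost every $\xi$ we have $\xi\cdot\nu\ne0$ almost everywhere on $\Gamma$. For such $\xi$, \eqref{e-plemelj} and dominated convergence give
\[
v(\cdot+\eps\xi)\longrightarrow\cC g+\tfrac i2\sgn(\xi\cdot\nu)(\sigma\cdot\nu)g\quad\text{in }L^2(\Gamma).
\]
Take $\xi=y-y'$ and $g=a(\cdot,y')$. Minkowski's inequality gives the uniform bound, and dominated convergence in $(y,y')$ gives the strong limit. Symmetry follows from $\Lambda(x)^*=\Lambda(-x)$, since the integrals converge absolutely for bounded $a$ with compact support.
\end{proof}

\begin{lem}\label{l-half}
If $g$ is supported in a compact subarc $\Gamma_0$, then $v\in H^{1/2}(\Omega,\CC^2)$ for every bounded Lipschitz domain $\Omega$ disjoint from $\Gamma_0$. In particular, $v\in L^4_{\rm loc}(\RR^2,\CC^2)$.
\end{lem}

\begin{proof}
Extend $\Gamma_0$ at both ends by half-lines of slope $1$ to obtain a graph $\Gamma'$, and by half-lines of slope $-1$ to obtain $\Gamma''$. For $x\in\Omega$,
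\[
\dist(x,\partial\Omega)\le\dist(x,\Gamma_0)\le c\big(\dist(x,\Gamma')+\dist(x,\Gamma'')\big).
\]
So \eqref{e-square} gives $\int_\Omega|\nabla v|^2\dist(x,\partial\Omega)\,dx<\infty$. Moreover, $v$ is harmonic and square-integrable in $\Omega$. By \cite[Theorem 4.1]{JK}, these properties are equivalent to $v\in H^{1/2}(\Omega)$ for a harmonic function. The last assertion follows from the Sobolev embedding on the two sides of $\Gamma$.
\end{proof}

\end{document}
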